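\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}

\theoremstyle{remark}
\newtheorem{quest}[thm]{\bf Question}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\supp}{supp}

\newcommand{\mm}{{\mathfrak m}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\bj}{{\mathbf j}}

\title[Stanley depth of sums of products]{Sums of products of ideals and their Stanley depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be a nonzero proper monomial ideal in a polynomial ring $S$. Herzog conjectured that the Stanley depth of $I$ is larger than that of $S/I$. We disprove this conjecture and show that $\sdepth S/I$ is not bounded above by any function of $\sdepth I$: for every $m\ge 1$ there is an ideal in $6m$ variables with $\sdepth I=4$ and $\sdepth S/I\ge m+2$. We also give squarefree counterexamples, and ideals all of whose powers are counterexamples.
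\end{abstract}

\maketitle

\section{Introduction}
\label{sect_intro}

In \cite{St}, Stanley attached to a finitely generated multigraded module a combinatorial invariant, now called its Stanley depth, and conjectured that it is never smaller than the depth. Duval, Goeckner, Klivans and Martin \cite{DGKM} disproved this with a Stanley--Reisner ring. Much of the work on the subject asks which formal properties of depth are shared by Stanley depth. Accounts of this work can be found in the surveys \cite{Her} and \cite{SF}.

Let $S$ be a polynomial ring over a field $k$, and $I$ a nonzero proper monomial ideal. One of the simplest properties of depth is the equality $\depth I=\depth S/I+1$. For Stanley depth the difference can be much larger. If $\mm$ is the graded maximal ideal in $n$ variables, then $\sdepth S/\mm=0$, while $\sdepth \mm=\lceil n/2\rceil$ by \cite{BHKTY}. One inequality was still expected to survive.

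\begin{quest}[Rauf \cite{Ra}, Herzog \cite{Her}]
\label{quest_main}
Is it always true that
\[
\sdepth I\ge \sdepth S/I+1,
\]
or at least that $\sdepth I\ge \sdepth S/I$?
\end{quest}

Herzog conjectured a positive answer; see also \cite{C2}. The stronger inequality was verified by Ichim, Katth\"an and Moyano-Fern\'andez \cite{IKM} for ideals with at most five generators, and by Keller and Young \cite{KY} for squarefree ideals in at most seven variables. Katth\"an \cite[Section 2.1]{Kat} pointed out that no general relation between the two invariants was known. The analogous statement for Hilbert depth, an upper bound for Stanley depth, fails for edge ideals of stars \cite{BCC}. Those ideals have $\sdepth S/I=1$, so they do not bear on Question \ref{quest_main}.

Our main result answers both parts of the question in the negative, over every field.

\begin{thm}[Theorem \ref{thm_powersofmax}]
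\label{thm_main1}
Let $m\ge 1$ and $d\ge 100m$. Let $\mm_1,\ldots,\mm_6$ be generated by six disjoint sets of $m$ variables, let $S$ be the polynomial ring in these $6m$ variables, and put $J_i=\mm_i^d$. Then the ideal
\begin{equation}
\label{eq_ideal}
I=\big(J_3J_4+(J_1+J_2)(J_3+J_4)\big)J_5J_6+J_1J_2J_3J_4(J_5+J_6)
\end{equation}
satisfies
\[
\sdepth I=4 \qquad \text{and} \qquad \sdepth S/I\ge m+2.
\]
\end{thm}

Thus the first inequality of Question \ref{quest_main} fails in $12$ variables, and the second fails in $18$ variables. Letting $m$ grow, we see that $\sdepth S/I$ is not bounded above by any function of $\sdepth I$.

The method has a parallel in work of Nguyen and Tran \cite{NT}, which builds on \cite{HNTT}. To study associated primes, they filter the quotient by a power of a sum of ideals in separate variables so that every factor is a tensor product, and then examine the factors one at a time. The ring $S/I$ has a filtration of the same kind, whose factors are tensor products of the modules $J_i$ and $S_i/J_i$. Here $S_i$ is the polynomial ring in the $i$-th set of variables. Each factor has small Stanley depth. However, two factors that differ only in position $i$ can be merged into a tensor product involving all of $S_i$, and this has Stanley depth at least $m$. The ideal \eqref{eq_ideal} is chosen so that all the factors of $S/I$ can be merged, whereas five of the factors of $I$ compete for only four partners.

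The same construction works with squarefree Veronese ideals in place of the $\mm_i^d$.

\begin{thm}[Theorem \ref{thm_squarefree}]
\label{thm_main2}
There is an absolute constant $c$ such that for every $m\ge 3$, some squarefree monomial ideal $I$ in $6m$ variables satisfies
\[
\sdepth I\le c\sqrt m \qquad \text{and} \qquad \sdepth S/I\ge m+2.
\]
\end{thm}

Both orders of growth are optimal. Indeed, Fl\o ystad and Herzog \cite{FH} proved that the Stanley depth of a nonzero squarefree monomial ideal in $n$ variables is at least of order $\sqrt{2n}$, and no Stanley depth exceeds $n$.

Since powers of an ideal often improve as the exponent grows, one might hope that Question \ref{quest_main} has a positive answer for high powers. As an application of Theorem \ref{thm_main1} and the filtration from \cite{NT}, we construct for each $m$ a monomial ideal $Q$ in a polynomial ring $R$ with $\sdepth Q^n\le 7$ and $\sdepth R/Q^n\ge m+2$ for all $n\ge 1$ (Theorem \ref{thm_allpowers}).

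Section \ref{sect_prelim} collects the basic facts that we need. The lower bound for the quotient is proved in Section \ref{sect_quotient}, for arbitrary monomial ideals $J_i$. Section \ref{sect_ideal} contains the upper bounds for the ideal and completes the proofs of Theorems \ref{thm_main1} and \ref{thm_main2}. Powers are treated in Section \ref{sect_powers}. None of the proofs uses a computer.

\section{Preliminaries}
\label{sect_prelim}

Let $S=k[X]$ be a polynomial ring in a finite set of variables $X$. For $Z\subseteq X$, let $\Mon(Z)$ be the set of monomials in the variables of $Z$, including $1$. A \emph{Stanley space} is a set $u\Mon(Z)$ with $u$ a monomial, and its \emph{dimension} is $|Z|$.

By a \emph{monomial module} we mean a quotient $M=I/I'$ of monomial ideals $I'\subsetneq I\subseteq S$. We write $\Mon(M)$ for the set of monomials in $I\setminus I'$. A \emph{Stanley decomposition} of $M$ is a partition of $\Mon(M)$ into finitely many Stanley spaces. Such partitions exist. The \emph{Stanley depth} $\sdepth M$ is the largest $t$ such that some Stanley decomposition of $M$ uses only spaces of dimension at least $t$; see \cite{Her, HVZ}. If $M$ and $N$ are monomial modules over $k[X]$ and $k[Y]$ with $X\cap Y=\emptyset$, then $M\otimes_k N$ is a monomial module over $k[X\cup Y]$, and $\Mon(M\otimes_k N)=\Mon(M)\Mon(N)$.

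The following facts are standard.

\begin{lem}
\label{lem_basic}
Let $M,N,M_1,\ldots,M_r$ be monomial modules.
\begin{enumerate}[\quad \rm(1)]
\item If $\Mon(M)$ is the disjoint union of the sets $\Mon(M_j)$, then $\sdepth M\ge \min_j\sdepth M_j$.
\item If $M$ and $N$ involve disjoint sets of variables, then $\sdepth (M\otimes_k N)\ge \sdepth M+\sdepth N$.
\item If $X\neq\emptyset$, then every nonzero monomial ideal of $k[X]$ has Stanley depth at least $1$.
\item Let $L$ be a monomial ideal of $k[X\cup Y]$, where $X\cap Y=\emptyset$, and let $v\in\Mon(Y)$. Let $L_v\subseteq k[X]$ be the ideal spanned by the monomials $w\in\Mon(X)$ with $vw\in L$. If $L_v\ne 0$, then $\sdepth L\le \sdepth L_v+|Y|$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take the union of Stanley decompositions of the $M_j$. For (2), take all products of a space for $M$ and a space for $N$. Part (3) is \cite[Corollary 24]{Her}.

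For (4), the intersection of a Stanley space $u\Mon(Z)$ with $v\Mon(X)$ is either empty or of the form $vu'\Mon(Z\cap X)$. So a Stanley decomposition of $L$ induces one of $L_v$, and the dimensions drop by at most $|Y|$.
\end{proof}

We also recall the filtration of Nguyen and Tran.

\begin{prop}[{\cite[Proof of Theorem 4.1]{NT}}]
\label{prop_NT}
Let $A,B$ be polynomial rings over $k$, let $K\subseteq A$ and $J\subseteq B$ be proper ideals, and put $R=A\otimes_k B$. For every $n\ge 1$, the module $R/(K+J)^n$ has a filtration with factors
\[
(A/K^i)\otimes_k (J^{n-i}/J^{n-i+1}), \qquad i=1,\ldots,n.
\]
\end{prop}

When $K$ and $J$ are nonzero monomial ideals, the monomials of these factors partition the monomials of $R/(K+J)^n$. Indeed, let $v\in A$ and $w\in B$ be monomials with $w\in J^{n-i}\setminus J^{n-i+1}$ for some $1\le i\le n$. Then $vw\in (K+J)^n$ if and only if $v\in K^i$.

\section{Quotients by sums of products}
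\label{sect_quotient}

Let $X_1,\ldots,X_s$ be disjoint sets of $m\ge 1$ variables. Put $S_i=k[X_i]$ and $S=S_1\otimes_k\cdots\otimes_k S_s$, and fix nonzero proper monomial ideals $J_i\subseteq S_i$. For a simplicial complex $\Gamma$ on $[s]=\{1,\ldots,s\}$, set
\[
J(\Gamma)=\sum_{F\in\Gamma}\ \prod_{i\notin F}J_i\subseteq S.
\]
Substitutions of this kind were studied, for other purposes, in \cite{BH, HMY}.

Each monomial of $S$ factors uniquely as $w=w_1\cdots w_s$ with $w_i\in\Mon(X_i)$. Put
\[
\lambda(w)=\{i\in[s]: w_i\notin J_i\}.
\]
Then $w\in\prod_{i\notin F}J_i$ if and only if $\lambda(w)\subseteq F$. As $\Gamma$ is closed under taking subsets, we get
\begin{equation}
\label{eq_membership}
w\in J(\Gamma)\iff \lambda(w)\in\Gamma.
\end{equation}

For $C\subseteq D\subseteq[s]$, write $[C,D]=\{T:C\subseteq T\subseteq D\}$, and define
\[
M[C,D]=M_1\otimes_k\cdots\otimes_k M_s,\qquad
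M_i=\begin{cases}
S_i/J_i, & \text{if } i\in C,\\
S_i, & \text{if } i\in D\setminus C,\\
J_i, & \text{if } i\notin D.
\end{cases}
\]
By construction,
\begin{equation}
\label{eq_interval}
\Mon(M[C,D])=\{w:\lambda(w)\in[C,D]\}.
\end{equation}

Adding the nonfaces of $\Gamma$ one at a time, in order of increasing size, gives a chain of ideals from $J(\Gamma)$ to $S$. By \eqref{eq_membership} and \eqref{eq_interval}, the resulting filtration of $S/J(\Gamma)$ has the factors $M[T,T]$ with $T\notin\Gamma$. This is our counterpart of Proposition \ref{prop_NT}. The next result merges these factors along intervals, in the spirit of \cite{HVZ}.

\begin{prop}
\label{prop_merge}
Let $\mathcal P$ be a nonempty family of intervals $[C,D]$, and put
\[
\delta(\mathcal P)=\min_{[C,D]\in\mathcal P}\big(m|D\setminus C|+s-|D|\big).
\]
\begin{enumerate}[\quad \rm(1)]
\item If $\mathcal P$ partitions $\Gamma$, then $\sdepth J(\Gamma)\ge\delta(\mathcal P)$.
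\item If $\mathcal P$ partitions the set of nonfaces of $\Gamma$, then $\sdepth S/J(\Gamma)\ge\delta(\mathcal P)$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq_membership} and \eqref{eq_interval}, the sets $\Mon(M[C,D])$ with $[C,D]\in\mathcal P$ partition $\Mon(J(\Gamma))$ in case (1), and $\Mon(S/J(\Gamma))$ in case (2). We have $\sdepth S_i=m$, $\sdepth J_i\ge 1$ and $\sdepth S_i/J_i\ge 0$. Hence Lemma \ref{lem_basic}(2) gives
\[
\sdepth M[C,D]\ge m|D\setminus C|+s-|D|.
\]
Now apply Lemma \ref{lem_basic}(1).
\end{proof}

For the rest of the paper, $s=6$ and $\Gamma$ is the complex with facets
\[
12,\quad 13,\quad 14,\quad 23,\quad 24,\quad 5,\quad 6.
\]
We omit braces and union signs when writing subsets of $[6]$. Thus $\Gamma$ is a graph consisting of five edges on the four vertices $1,2,3,4$, together with two isolated vertices. The ideal $J(\Gamma)$ is the ideal $I$ in \eqref{eq_ideal}.

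\begin{lem}
\label{lem_partition}
The nonfaces of $\Gamma$ are partitioned by the three intervals
\[
[34,123456],\qquad [123,12356],\qquad [124,12456]
\]
and the following fourteen intervals with two elements:
\begin{gather*}
[56,156],\qquad [15,125],\qquad [126,1256],\\
[F5,F56]\quad \text{for } F\in\{2,3,4,13,14,23,24\},\\
[16,136],\qquad [36,236],\qquad [26,246],\qquad [46,146].
\end{gather*}
\end{lem}

\begin{proof}
For $T\subseteq[6]$, let $F=T\cap 1234$. We have $F\notin\Gamma$ exactly when $F\supseteq 34$, $F=123$ or $F=124$. These three cases are disjoint, and they give the first three intervals.

Now suppose that $F\in\Gamma$, so that $F$ is one of
\[
\emptyset,\ 1,\ 2,\ 3,\ 4,\ 12,\ 13,\ 14,\ 23,\ 24.
\]
The nonfaces $T$ that arise are the ten sets $F56$, the nine sets $F5$ with $F\neq\emptyset$, and the nine sets $F6$ with $F\ne\emptyset$.

Among the sets $F56$, the first row of two-element intervals contains those with $F=\emptyset,1,12$, and the second row contains the other seven. Among the sets $F5$, the first row contains those with $F=1,12$, and the second row contains the other seven. Among the sets $F6$, the first row contains $126$, and the third row contains the other eight. So the fourteen intervals contain each of these $28$ sets exactly once, and nothing else.
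\end{proof}

\begin{thm}
\label{thm_lower}
For any nonzero proper monomial ideals $J_i\subseteq S_i$, the ideal $I=J(\Gamma)$ satisfies
\[
\sdepth S/I\ge m+2\qquad\text{and}\qquad \sdepth I\ge 4.
\]
\end{thm}

\begin{proof}
Apply Proposition \ref{prop_merge}(2) to the partition in Lemma \ref{lem_partition}. The first three intervals give the values $4m$, $2m+1$ and $2m+1$. Each remaining interval has $|D\setminus C|=1$ and $|D|\le 4$. All the values are therefore at least $m+2$.

For the second inequality, partition $\Gamma$ into the intervals $[F,F]$. Every face has $|F|\le 2$, so Proposition \ref{prop_merge}(1) applies with $\delta(\mathcal P)=4$.
\end{proof}

\begin{rem}
The merged modules of Lemma \ref{lem_partition} are not the factors of a filtration by monomial ideals. In such a filtration, an interval containing a set $T$ would have to come after any other interval containing a subset of $T$. The inclusions $36\subset 136$, $26\subset 236$, $46\subset 246$ and $16\subset 146$ make this impossible for the last four intervals. Thus the proof of Theorem \ref{thm_lower} has no counterpart for depth.
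\end{rem}

\section{Upper bounds for the ideal}
\label{sect_ideal}

The faces of $\Gamma$ cannot all be merged as the nonfaces were, because the five edges are facets and have only four vertices between them. An arbitrary Stanley decomposition of $I$ need not come from a partition of $\Gamma$. We show that the obstruction persists nevertheless, for two choices of the $J_i$. The argument counts monomials in nearby degrees, as in the upper bounds for powers of the maximal ideal \cite{C1} and for squarefree Veronese ideals \cite{KSSY}.

\subsection{Weights of Stanley spaces}

Fix $d\ge 1$. We consider the following two settings.
\begin{enumerate}
\item[(P)] $J_i=\mm_i^d$, where $\mm_i=(X_i)$. For $j\ge 0$, let $\MM_{i,j}$ be the set of monomials of degree $j$ in $S_i$.
\item[(V)] $d<m$, and $J_i$ is generated by the squarefree monomials of degree $d$ in $S_i$. For $0\le j\le m$, let $\MM_{i,j}$ be the set of squarefree monomials of degree $j$ in $S_i$.
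\end{enumerate}
In both settings, $\MM_{i,d}$ is the minimal generating set of $J_i$, and an element of $\MM_{i,j}$ lies in $J_i$ if and only if $j\ge d$.

Let $\DD$ be a Stanley decomposition of $I=J(\Gamma)$. A space $\sigma=u\Mon(Z)$ in $\DD$ is the product of the spaces $\sigma_i=u_i\Mon(Z_i)$, where $Z_i=Z\cap X_i$. For a vector $\bj=(j_1,\ldots,j_6)$, put
\[
\phi_{\sigma,i}(j)=\frac{|\sigma_i\cap\MM_{i,j}|}{|\MM_{i,j}|},\qquad
\phi_\sigma(\bj)=\prod_{i=1}^6\phi_{\sigma,i}(j_i).
\]
Then $\phi_\sigma(\bj)$ is the proportion of the set $\MM_{1,j_1}\cdots\MM_{6,j_6}$ that lies in $\sigma$. The spaces in $\DD$ partition $\Mon(I)$, so \eqref{eq_membership} gives
\begin{equation}
\label{eq_capacity}
\sum_{\sigma\in\DD}\phi_\sigma(\bj)=
\begin{cases}
1, & \text{if } \{i:j_i<d\}\in\Gamma,\\
0, & \text{otherwise.}
\end{cases}
\end{equation}

For $F\subseteq[6]$, let $\bd^F$ be the vector with entries $d-1$ on $F$ and $d$ elsewhere. If $E$ is an edge of $\Gamma$ and $\phi_\sigma(\bd^E)>0$, we say that $\sigma$ has \emph{type} $E$ and \emph{weight} $\phi_\sigma(\bd^E)$. The next lemma shows that these notions are well defined. Spaces without a type will be ignored.

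\begin{lem}
\label{lem_weights}
Let $\theta>0$.
\begin{enumerate}[\quad \rm(1)]
\item If $\sigma=u\Mon(Z)$ has type $E$, then $\lambda(u)=E$ and $u_h\in\MM_{h,d}$ for all $h\notin E$. In particular, a space has at most one type. The sum of all the weights is $5$.
\item The spaces $\sigma$ whose type contains an index $i$ with
\[
\phi_{\sigma,i}(d)\ge\theta\,\phi_{\sigma,i}(d-1)
\]
have total weight at most $4/\theta$.
\item Fix an edge $E$, an index $i\in[6]$, and a degree $j$ for which $\MM_{i,j}$ is defined. The spaces $\sigma$ of type $E$ with
\[
\phi_{\sigma,i}(j)\ge\theta\,\phi_{\sigma,i}(\bd^E_i)
\]
have total weight at most $1/\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The space $\sigma$ contains a monomial $w$ with $w_i\in\MM_{i,d-1}$ for $i\in E$ and $w_h\in\MM_{h,d}$ for $h\notin E$. Since $u$ divides $w$, we have $\lambda(u)\supseteq\lambda(w)=E$. Since $u\in I$, we also have $\lambda(u)\in\Gamma$. As $E$ is a facet, $\lambda(u)=E$.

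For $h\notin E$, the monomial $u_h$ thus lies in $J_h$ and divides the minimal generator $w_h$. Hence $u_h=w_h$. Finally, by \eqref{eq_capacity}, each of the five types has total weight $1$.

(2) For each such space, choose one index $i$ as in the statement, and let $v(\sigma)$ be the other vertex of its type $E$. The vectors $\bd^{\{v(\sigma)\}}$ and $\bd^E$ differ only in position $i$, so
\[
\phi_\sigma\big(\bd^{\{v(\sigma)\}}\big)\ge\theta\,\phi_\sigma(\bd^E).
\]
By \eqref{eq_capacity}, the spaces with a given value of $v(\sigma)$ have total weight at most $1/\theta$. The only possible values are $1,2,3,4$.

(3) Let $\bj$ be obtained from $\bd^E$ by replacing its $i$-th entry with $j$. Each space in question has $\phi_\sigma(\bj)\ge\theta\,\phi_\sigma(\bd^E)$. Apply \eqref{eq_capacity} to $\bj$.
\end{proof}

\subsection{Powers of maximal ideals}

We can now prove the main result.

\begin{thm}
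\label{thm_powersofmax}
In setting \textup{(P)}, assume that $d\ge 100m$. Then $\sdepth I=4$ and $\sdepth S/I\ge m+2$.
\end{thm}

\begin{proof}
By Theorem \ref{thm_lower}, it suffices to find a space of dimension at most $4$ in an arbitrary Stanley decomposition $\DD$ of $I$.

Since $|\MM_{i,j}|=\binom{j+m-1}{m-1}$, for all $j\ge d-1$ we have
\begin{equation}
\label{eq_growth}
\frac{|\MM_{i,j+1}|}{|\MM_{i,j}|}=1+\frac{m-1}{j+1}\le 1.01.
\end{equation}
We bound the total weight of two classes of spaces $\sigma=u\Mon(Z)$. In each case, $E$ denotes the type of $\sigma$.

(a) \emph{Spaces with $Z_i\neq\emptyset$ for some $i\in E$.} Multiplication by a variable of $Z_i$ maps $\sigma_i\cap\MM_{i,d-1}$ injectively into $\sigma_i\cap\MM_{i,d}$. By \eqref{eq_growth},
\[
\phi_{\sigma,i}(d)\ge\phi_{\sigma,i}(d-1)/1.01.
\]
By Lemma \ref{lem_weights}(2), these spaces have total weight at most $4.04$.

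(b) \emph{Spaces with $|Z_h|\ge 2$ for some $h\notin E$.} By Lemma \ref{lem_weights}(1), $\deg u_h=d$. So $\sigma_h$ contains exactly one monomial of degree $d$, and at least $60$ monomials of degree $d+59$. Since $1.01^{59}<2$, the estimate \eqref{eq_growth} yields
\[
\phi_{\sigma,h}(d+59)\ge 30\,\phi_{\sigma,h}(d).
\]
There are $20$ pairs $(E,h)$ with $h\notin E$. By Lemma \ref{lem_weights}(3), these spaces have total weight at most $20/30$.

As $4.04+2/3<5$, some space with a type $E$ belongs to neither class. It has $Z_i=\emptyset$ for the two indices $i\in E$, and $|Z_h|\le 1$ for the four indices $h\notin E$. Its dimension is at most $4$.
\end{proof}

\subsection{Squarefree ideals}

In setting (V) the ideal $I$ is squarefree. Step (a) above then needs more care, because a large Stanley space may cover a much smaller proportion of $\MM_{i,d}$ than of $\MM_{i,d-1}$. We handle such spaces by passing to a lower degree. No attempt is made to optimize the constants.

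\begin{thm}
\label{thm_squarefree}
In setting \textup{(V)}, we have
\[
\sdepth I\le 6\Big(d+4000\,\frac md\Big)\qquad\text{and}\qquad \sdepth S/I\ge m+2.
\]
In particular, for $m\ge 3$ and $d=\lceil\sqrt m\,\rceil$, we get $\sdepth I=O(\sqrt m)$.
\end{thm}

\begin{proof}
The second inequality is part of Theorem \ref{thm_lower}. For the first, let $\DD$ be a Stanley decomposition of $I$, and let $\sigma=u\Mon(Z)\in\DD$ have type $E$. Then $u$ is squarefree, since it divides a squarefree monomial. Put
\[
a_i=|\supp u_i|,\qquad b_i=|Z_i\cup\supp u_i|.
\]
We have $|Z_i|\le b_i$, and $a_h=d$ for $h\notin E$. Moreover,
\[
\phi_{\sigma,i}(j)=\binom{b_i-a_i}{j-a_i}\Big/\binom mj.
\]
For $a_i\le j\le b_i$ and $j<m$, it follows that
\begin{equation}
\label{eq_ratio}
\rho_i(j):=\frac{\phi_{\sigma,i}(j+1)}{\phi_{\sigma,i}(j)}=\frac{b_i-j}{j+1-a_i}\cdot\frac{j+1}{m-j}.
\end{equation}
As $\sigma$ has positive weight, $\rho_i(d-1)$ is defined for $i\in E$, and $\rho_h(d)$ is defined for $h\notin E$. This time we bound the total weight of three classes.

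(a) \emph{Spaces with $\rho_i(d-1)\ge 9/10$ for some $i\in E$.} By Lemma \ref{lem_weights}(2), their total weight is at most $40/9$.

(b) \emph{Spaces with $\rho_h(d)\ge 100$ for some $h\notin E$.} Apply Lemma \ref{lem_weights}(3) with $j=d+1$ to each of the $20$ pairs $(E,h)$. Their total weight is at most $1/5$.

(c) \emph{Spaces for which some $i\in E$ satisfies}
\[
\rho_i(d-1)<9/10,\qquad d-a_i\ge 4000,\qquad b_i-d+1\ge 4000.
\]
This class is empty unless $d\ge 4000$. For $1\le l\le 100$, formula \eqref{eq_ratio} gives
\begin{align*}
\rho_i(d-1-l)&=\frac{b_i-d+1+l}{d-a_i-l}\cdot\frac{d-l}{m-d+1+l}\\
&\le\frac{1+1/40}{1-1/40}\cdot\frac{b_i-d+1}{d-a_i}\cdot\frac{d}{m-d+1}\\
&=\frac{41}{39}\,\rho_i(d-1)<0.95.
\end{align*}
Multiply these inequalities and use $0.95^{100}<1/100$. We obtain
\[
\phi_{\sigma,i}(d-101)\ge 100\,\phi_{\sigma,i}(d-1).
\]
There are $10$ pairs $(E,i)$ with $i\in E$. By Lemma \ref{lem_weights}(3), this class has total weight at most $1/10$.

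Since $40/9+1/5+1/10<5$, some space $\sigma$ with a type $E$ lies in none of the three classes. We claim that it has $b_i\le d+4000m/d$ for all $i\in[6]$.

If $h\notin E$, then $a_h=d$ and $\rho_h(d)<100$. By \eqref{eq_ratio}, $b_h-d<100m/d$.

If $i\in E$, then $\rho_i(d-1)<9/10$, and one of the other two conditions in (c) fails. If $b_i-d+1<4000$, the claim follows from $m/d\ge 1$. Otherwise $d-a_i<4000$, and \eqref{eq_ratio} gives
\[
b_i-d+1<(d-a_i)\,\frac{m-d+1}{d}<4000\,\frac md.
\]
This proves the claim. Hence $\sigma$ has dimension at most $\sum_i b_i\le 6(d+4000m/d)$.
\end{proof}

\section{The Stanley depth of powers}
\label{sect_powers}

We now make every power of a single ideal into a counterexample. The starting point is the well-known ideal $(a^4,a^3b,ab^3,b^4,a^2b^2c)$, recalled in \cite[Section 5]{NT}, whose higher powers do not involve $c$. We replace $c$ by the ideal $I$. Then we add a new variable, so that $S/I$ appears in the filtration of Proposition \ref{prop_NT} for every exponent.

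\begin{thm}
\label{thm_allpowers}
Let $I\subseteq S$ be as in Theorem \ref{thm_powersofmax}. In $R=S[a,b,y]$, consider the ideal
\[
Q=(a^4,a^3b,ab^3,b^4,y)+a^2b^2I.
\]
Then for all $n\ge 1$,
\[
\sdepth Q^n\le 7\qquad\text{and}\qquad \sdepth R/Q^n\ge m+2.
\]
\end{thm}

\begin{proof}
Put $A=S[a,b]$, $U=(a^4,a^3b,ab^3,b^4)\subseteq A$ and $K=U+a^2b^2I$. Then $Q=K+(y)$.

For $i\ge 2$, every integer between $0$ and $4i$ is a sum of $i$ elements of $\{0,1,3,4\}$, as one checks for $i=2$ and then by induction. Hence $U^i=(a,b)^{4i}$. Since $U\subseteq K\subseteq(a,b)^4$, we get
\begin{equation}
\label{eq_Kpowers}
K^i=(a,b)^{4i}\qquad\text{for all } i\ge 2.
\end{equation}

For $i\ge 2$, the set $\Mon(A/K^i)$ is thus a finite disjoint union of sets $v\Mon(S)$, where $v$ is a monomial in $a,b$. So $\sdepth A/K^i\ge 6m\ge m+2$.

The monomials in $a,b$ outside $U$ are $a^2b^2$ and those of degree at most $3$. Therefore $\Mon(A/K)$ is the disjoint union of $a^2b^2\Mon(S/I)$ and ten sets of the form $v\Mon(S)$. By Theorem \ref{thm_powersofmax}, $\sdepth A/K\ge m+2$ as well.

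By Proposition \ref{prop_NT} and the observation following it, applied with $J=(y)\subseteq k[y]$, we have
\[
\Mon(R/Q^n)=\bigsqcup_{i=1}^n y^{n-i}\Mon(A/K^i).
\]
It follows that $\sdepth R/Q^n\ge m+2$.

Finally, let $v=a^2b^2y^{n-1}$. By the same partition, a monomial $w\in S$ satisfies $vw\in Q^n$ if and only if $a^2b^2w\in K$, that is, if and only if $w\in I$. Thus $(Q^n)_v=I$. Lemma \ref{lem_basic}(4) gives $\sdepth Q^n\le\sdepth I+3=7$.
\end{proof}

We do not know whether the value $4$ in Theorem \ref{thm_main1} can be lowered.

\begin{quest}
Is $\sdepth S/I$ bounded above by an absolute constant on the class of nonzero proper monomial ideals with $\sdepth I\le 3$?
\end{quest}

\begin{thebibliography}{99}

\bibitem{BCC} S. B\u{a}l\u{a}nescu, M. Cimpoea\c{s} and M. Cipu, \emph{On the Hilbert depth of the quotient ring of the edge ideal of a star graph}, arXiv:2501.16742.

\bibitem{BH} S. Bayati and J. Herzog, \emph{Expansions of monomial ideals and multigraded modules}, Rocky Mountain J. Math. {\bf 44} (2014), 1781--1804.

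\bibitem{BHKTY} C. Bir\'o, D.M. Howard, M.T. Keller, W.T. Trotter and S.J. Young, \emph{Interval partitions and Stanley depth}, J. Combin. Theory Ser. A {\bf 117} (2010), 475--482.

\bibitem{C1} M. Cimpoea\c{s}, \emph{Some remarks on the Stanley depth for multigraded modules}, Le Matematiche {\bf 63} (2008), 165--171.

\bibitem{C2} M. Cimpoea\c{s}, \emph{On the Stanley depth of powers of some classes of monomial ideals}, arXiv:1512.08195.

\bibitem{DGKM} A.M. Duval, B. Goeckner, C.J. Klivans and J.L. Martin, \emph{A non-partitionable Cohen--Macaulay simplicial complex}, Adv. Math. {\bf 299} (2016), 381--395.

\bibitem{FH} G. Fl\o ystad and J. Herzog, \emph{Gr\"obner bases of syzygies and Stanley depth}, J. Algebra {\bf 328} (2011), 178--189.

\bibitem{HNTT} H.T. H\`a, H.D. Nguyen, N.V. Trung and T.N. Trung, \emph{Symbolic powers of sums of ideals}, Math. Z. {\bf 294} (2020), 1499--1520.

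\bibitem{Her} J. Herzog, \emph{A survey on Stanley depth}, in: Monomial Ideals, Computations and Applications, Lecture Notes in Math. {\bf 2083}, Springer, 2013, 3--45.

\bibitem{HMY} J. Herzog, R. Moghimian and S. Yassemi, \emph{Generalized mixed product ideals}, Arch. Math. {\bf 103} (2014), 39--51.

\bibitem{HVZ} J. Herzog, M. Vladoiu and X. Zheng, \emph{How to compute the Stanley depth of a monomial ideal}, J. Algebra {\bf 322} (2009), 3151--3169.

\bibitem{IKM} B. Ichim, L. Katth\"an and J.J. Moyano-Fern\'andez, \emph{LCM lattices and Stanley depth: a first computational approach}, Exp. Math. {\bf 25} (2016), 46--53.

\bibitem{Kat} L. Katth\"an, \emph{Betti posets and the Stanley depth}, Arnold Math. J. {\bf 2} (2016), 267--276.

\bibitem{KSSY} M.T. Keller, Y.-H. Shen, N. Streib and S.J. Young, \emph{On the Stanley depth of squarefree Veronese ideals}, J. Algebraic Combin. {\bf 33} (2011), 313--324.

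\bibitem{KY} M.T. Keller and S.J. Young, \emph{Combinatorial reductions for the Stanley depth of $I$ and $S/I$}, Electron. J. Combin. {\bf 24} (2017), no. 3.

\bibitem{NT} H.D. Nguyen and Q.H. Tran, \emph{Powers of sums and their associated primes}, Pacific J. Math. {\bf 316} (2022), 217--238.

\bibitem{Ra} A. Rauf, \emph{Depth and Stanley depth of multigraded modules}, Comm. Algebra {\bf 38} (2010), 773--784.

\bibitem{SF} S.A. Seyed Fakhari, \emph{On the Stanley depth of powers of monomial ideals}, arXiv:1906.00262.

\bibitem{St} R.P. Stanley, \emph{Linear Diophantine equations and local cohomology}, Invent. Math. {\bf 68} (1982), 175--193.

\end{thebibliography}

\end{document}
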